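# Spin and statistics of strictly local interacting Galilean fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** We ask whether the spin-statistics connection can be deduced in Galilean quantum field theory in three space dimensions once the dynamics is required to be strictly local, stable and interacting. The theories considered contain one multiplet of spin $s$. First, we show that every such theory consists of fermions and has $s\neq0,1$. The connection therefore follows for half-integer spin and for $s<2$. Second, we prove a many-body Hardy inequality, uniform in the number of particles, which makes contact interactions stable even when three-body exchange is attractive. Last, we construct for every integer $s\ge300$ an interacting, scale-invariant theory of fermions with non-negative energy. Hence no argument can derive the general connection from these assumptions. The integer spins $2\le s<300$ remain undecided.

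## 1. INTRODUCTION

The relativistic connection between spin and statistics rests on locality and positive energy [1]. Without Lorentz invariance these two conditions lose much of their force, and free Galilean fields of any spin admit either statistics [2,3]. Shaji and Sudarshan nevertheless proposed a non-relativistic version of Schwinger's proof [4]. Puccini and Vucetich showed that proofs of this kind fail in the Galilean frame, because a covariant field of non-zero mass cannot be hermitian [5]. Lian later gave sufficient conditions for the connection in free theories, which the Schrödinger field does not meet [6].

These results leave open whether the connection is restored by *local interactions*. Pair potentials allow either statistics, but they act at a distance. Hagen constructed an interacting model with the wrong statistics and solved it for two particles [7]. It needs a non-local form factor, and he points out that its local limit is not allowed. The Galilean Lee model can be made local [2,8], but it uses three species, one of them an elementary field for the pair.

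The question is not a formal one, since contact interactions in three dimensions tend to collapse. This happens already for three spinless bosons [9,10]. For two species of fermions, stability was proved for $N+1$ and $2+2$ particles in [11], and arbitrary particle numbers are treated in a recent preprint [12].

Here we show that strict locality and stability do imply part of the spin-statistics theorem (**T₃**), but not all of it (**T₇**). The second statement strengthens the conclusion of [5] from the failure of a method of proof, illustrated by free fields, to an interacting counterexample with one multiplet, constructed for every number of particles. It also removes the non-locality and the restriction to two particles in [7]. The main new tool is the inequality **T₅**. We begin with the simplest case.

## 2. A FIRST EXAMPLE: SPINLESS PARTICLES

A free spinless Schrödinger field can be quantized with either statistics. Suppose that we add an interaction which acts only when two particles meet. Away from $r=x_1-x_2=0$ the wave function obeys the free equation, so the interaction can only appear as a singularity at $r=0$. The only square-integrable singularity of a harmonic function in three dimensions is $1/|r|$.

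For spinless fermions the wave function is odd in $r$, and this singularity is excluded. For spinless bosons it is allowed, but the energy of three particles is then unbounded below [9,10]. Thus the standard counterexample cannot be made to interact locally. To go further we must find out which spin states of a pair can carry the singularity.

## 3. STRICTLY LOCAL GALILEAN THEORIES

We put $\hbar=2m=1$ and $n=2s+1$.

### 3.1 AXIOMS

**A₁.** The states form the Bose or Fermi Fock space over $L^2(\mathbb R^3;\mathbb C^n)$, and the field $a_\alpha(x)$ is its annihilation operator. Translations, rotations and boosts act as usual for spin $s$.

In particular, the fields commute or anticommute at equal times and distinct points.

**A₂.** The Hamiltonian is $H=\bigoplus_NH_N$, with $H_0=0$, $H_1=-\Delta$ and $H_N=P^2/N+h_N$. Here $P$ is the total momentum, and $h_N$ is a self-adjoint, rotation-invariant operator on the relative coordinates and spins.

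This is Galilean invariance, with the internal energy of one particle set to zero.

**A₃.** Let $\psi\in D(H_M)$ and $\phi\in D(H_N)$ have their particles confined to two disjoint compact sets. Then their (anti)symmetrized product belongs to $D(H_{M+N})$, and
$$H(\psi\cdot\phi)=(H\psi)\cdot\phi+\psi\cdot(H\phi).$$

This is strict locality. It forbids action at a distance, but allows any interaction at points where two or more particles meet.

**A₄.** Each $H_N$ is bounded below.

We call the theory *interacting* if $H$ differs from $T=-\sum_j\Delta_j$.

### 3.2 THEOREMS

Let $p_t$ be the kernel of $e^{t\Delta}$ on $\mathbb R^3$, and put $\kappa_t=p_{2t}(0)=(8\pi t)^{-3/2}$. We shall use
$$\int_\varepsilon^\infty\kappa_t\,dt=2\varepsilon\kappa_\varepsilon,\qquad \int\frac{p_{2t}(r)}{4\pi|r|}\,dr=4t\kappa_t. \tag{1}$$

By **A₃**, $h_2$ extends the operator $-2\Delta_r$ defined on smooth functions supported away from $r=0$. The domain of the adjoint of this operator consists of functions $z/(4\pi|r|)+g(r)$ with $g$ locally in $H^2$, and its boundary form is proportional to $\langle z,g'(0)\rangle-\langle g(0),z'\rangle$ ([13], Ch. I.1). Exchange symmetry puts $z$ and $g(0)$ in $\mathrm{Sym}^2\mathbb C^n$ for bosons and in $\Lambda^2\mathbb C^n$ for fermions. A maximal subspace on which the boundary form vanishes is given by
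$$z\in\mathcal P,\qquad \Pi g(0)=\Gamma z, \tag{2}$$
where $\mathcal P$ is a subspace, $\Pi$ is the projection on it, and $\Gamma$ is hermitian on $\mathcal P$.

If $\mathcal P=0$, then $H_2=T$. By **A₃**, $H_N=T$ on all test functions whose support avoids triple coincidences. These have codimension six, so such functions form a core for $T$. We obtain:

**T₁.** *The two-body dynamics is given by (2), with $\mathcal P$ rotation invariant. The theory is interacting if and only if $\mathcal P\neq0$.*

Next we extract a consequence of **A₄**, using the quadratic form of the charges familiar from [10,14]. Let $\Xi$ be a vector of $N$ spins, totally symmetric for bosons and totally antisymmetric for fermions. Let $F\ge0$ be a smooth symmetric function of the positions. Define
$$S=\sum_{j<k}\delta(x_j-x_k)F\,\Pi_{jk}\Xi,\qquad \|S\|_0^2=\sum_{j<k}|\Pi_{jk}\Xi|^2\int\delta(x_j-x_k)F^2,$$
$$\Phi_\mu=\int_0^\infty\Big(\kappa_t\|S\|_0^2-e^{-\mu t}\langle S,e^{-tT}S\rangle\Big)dt .$$
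Choose $\mu>0$ with $H_N+\mu\ge0$.

Suppose first that $F$ has compact support and vanishes near the points where two different pairs coincide. Put
$$\psi=\sum_{j<k}\vartheta(x_j-x_k)\Big(\frac1{4\pi|x_j-x_k|}+\Gamma_{jk}\Big)z_{jk}.$$
Here $z_{jk}$ is $\frac12F\Pi_{jk}\Xi$ with $x_j,x_k$ replaced by their midpoint, and $\vartheta$ is a radial cutoff of small support, equal to one near the origin. In graph norm, $\psi$ is a limit of sums of products with separated supports. Hence $\psi\in D(H_N)$ by **T₁** and **A₃**, and $T\psi=H\psi+S$ as distributions. Therefore $\psi=\varphi+(T+\mu)^{-1}S$ with $\varphi\in H^2$, and
$$0\le\langle\psi,(H+\mu)\psi\rangle=\langle\varphi,(T+\mu)\varphi\rangle+\langle S,\varphi\rangle .$$

We may subtract from $\psi$ and $\varphi$ any test function supported away from all coincidences. This leaves $\langle S,\varphi\rangle$ unchanged. Since such functions are dense in $H^1$, it follows that $\langle S,\varphi\rangle\ge0$.

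By (1), $\langle S,e^{-\varepsilon T}\psi\rangle=2\varepsilon\kappa_\varepsilon\|S\|_0^2+\gamma+o(1)$, with $|\gamma|\le\frac12|\Gamma|\,\|S\|_0^2$. Thus $\langle S,\varphi\rangle=\lim\langle S,e^{-\varepsilon T}\varphi\rangle=\Phi_\mu+\gamma$, and
$$\Phi_\mu\ge-\tfrac12|\Gamma|\,\|S\|_0^2. \tag{3}$$

This inequality extends to Gaussian $F$ by multiplying with cutoffs. Indeed, inside each plane $x_j=x_k$ the excluded set has codimension three, so the restrictions of $F$ converge in $H^1$. The diagonal terms of $\Phi_\mu$ are multipliers of order one and are continuous in that norm. The other terms are constant multiples of integrals with positive kernels, and dominated convergence applies.

Under $F(x)\to F(\ell x)$, the ratio $\Phi_\mu/\|S\|_0^2$ becomes $\ell\,\Phi_{\mu/\ell^2}/\|S\|_0^2$. Letting $\ell\to\infty$ in (3) gives $\Phi_0\ge0$.

Now take $F=\exp(-\frac12|x_\perp|^2-\frac\sigma2|x_\parallel|^2)$, where $x_\parallel$ is the centre-of-mass component of $x\in\mathbb R^{3N}$ and $x_\perp$ is its orthogonal complement. In each of the $3N-3$ relative directions, $F(x)F(x')$ times the heat kernel is a Gaussian weight. Its mass is proportional to $(1+t)^{-1/2}$, its variance is $(1+2t)/(2+2t)$, and its covariance is $1/(2+2t)$. Up to a common positive constant, it follows that
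$$\langle\delta(x_j-x_k)F,\,e^{-tT}\delta(x_l-x_m)F\rangle=(1+\sigma t)^{-3/2}\,W_\omega(t),$$
$$W_\omega(t)=(1+t)^{3/2-\nu}\big[(1+2t)^2-\omega^2\big]^{-3/2},\qquad \nu=\tfrac32(N-2).$$
Here $\omega=1,\frac12,0$ when the two pairs share two, one or no particles. Letting $\sigma\to0$, we have:

**T₂.** *Put $w_0=|\Pi_{12}\Xi|^2$, $w_1=\langle\Pi_{12}\Xi,\Pi_{13}\Xi\rangle$ and $w_2=\langle\Pi_{12}\Xi,\Pi_{34}\Xi\rangle$. Then*
$$w_0\int_0^\infty\frac{1-(1+t)^{-\nu}}{(4t)^{3/2}}\,dt\ \ge\ 2(N-2)\,w_1\int_0^\infty W_{1/2}\,dt+\binom{N-2}{2}w_2\int_0^\infty W_0\,dt .$$

Consider interacting bosons. The vectors $e\otimes e$ span $\mathrm{Sym}^2\mathbb C^n$, so some unit vector $e$ has $w=|\Pi(e\otimes e)|^2>0$. For $\Xi=e^{\otimes N}$ we get $w_0=w$ and $w_2=w^2$. Also $w_1\ge0$, since it is the squared norm of the contraction of $\Pi(e\otimes e)$ with $\bar e$. Using $1-(1+t)^{-\nu}\le\min(1,\nu t)$ and $W_0\ge(1+2t)^{-\nu-3}$, **T₂** gives
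$$\frac{w\sqrt\nu}{2}\ge\binom{N-2}{2}\frac{w^2}{2(\nu+2)} .$$
This is false for large $N$.

For fermions of spin zero, $\Lambda^2\mathbb C=0$. For spin one, $\Lambda^2\mathbb C^3$ is irreducible, so an interacting theory has $\Pi=1$ on it. Taking $N=3$ and $\Xi$ the antisymmetric unit tensor gives $w_0=w_1=1$. Then **T₂** reads $\frac12\ge4(2/\sqrt3-1)=0.618\ldots$, which is also false. We conclude:

**T₃.** *An interacting theory satisfying **A₁**–**A₄** consists of fermions and has $s\neq0,1$. In particular, it obeys the spin-statistics connection whenever $s$ is half-integer or $s<2$.*

Only fermions of integer spin $s\ge2$ can still violate the connection.

## 4. AN IDENTITY FOR THE ENERGY

From now on the particles are fermions, $\mathcal P\subset\Lambda^2\mathbb C^n$ is non-zero, and $\Gamma=0$. Let $c^A_{\alpha\beta}$ be an orthonormal basis of $\mathcal P$. Repeated indices are summed. Define the *exchange matrix*
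$$X_{A\gamma,\,A'\beta}=\bar c^A_{\alpha\beta}\,c^{A'}_{\alpha\gamma}.$$
It is the compression to $\mathcal P\otimes\mathbb C^n$ of the operator exchanging the second and third spins, so $-1\le X\le1$. We fix $\lambda\ge0$ with $X\ge-\lambda$.

**The domain.** Choose some disjoint pairs of particles, and call each of them singular or regular. Let $f$ be a smooth, compactly supported function, antisymmetric in each chosen pair, on whose support only the chosen pairs can coincide. Require $\Pi_{jk}f=f$ for singular pairs, and $\Pi_{jk}f=0$ at $x_j=x_k$ for regular pairs. We call
$$f\prod_{\rm singular}|x_j-x_k|^{-1}$$
an elementary function. Let $\mathcal D_N$ be the span of the antisymmetrized elementary functions, and let $L$ act on it as $T$ away from coincidences. Since $f$ is even in the relative coordinate of each singular pair, $L\psi$ is square integrable.

For $\psi\in\mathcal D_N$, define vectors $\xi^A(x)$ with $N-2$ particles by
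$$a_\beta(x-\tfrac r2)\,a_\alpha(x+\tfrac r2)\,\psi=\frac{c^A_{\alpha\beta}\,\xi^A(x)}{4\pi|r|}+O(1).$$
The component of the remainder in $\mathcal P$ is $O(|r|)$. The particles of $\xi(x)$ stay at a fixed positive distance from $x$. We write $I=\int|\xi(x)|^2dx$.

**The regularized kinetic energy.** Let $K_\varepsilon=\sum_j(-\Delta_j)e^{2\varepsilon\Delta_j}$. We claim that
$$\langle\psi,K_\varepsilon\psi\rangle=\langle\psi,L\psi\rangle+4\varepsilon\kappa_\varepsilon I+o(1). \tag{4}$$

By linearity we may replace the right factor by an elementary function $\psi'$. With an exponentially small error, we may then cut off the left factor to a neighbourhood of the support of $\psi'$ in which only the chosen pairs coincide. The terms of $K_\varepsilon\psi'$ belonging to particles outside the singular pairs converge in $L^2$.

For a singular pair, with total and relative momenta $P$ and $k$, the two terms give $m_\varepsilon\,(L_{\rm pair}\psi'+2\delta(r)z')$. Here $z'$ is the coefficient of $1/(4\pi|r|)$ in $\psi'$, and
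$$m_\varepsilon=\frac{e_+e^{-2\varepsilon e_+}+e_-e^{-2\varepsilon e_-}}{e_++e_-},\qquad e_\pm=|k\pm P/2|^2 .$$
Since $0\le m_\varepsilon\le1$ and $m_\varepsilon\to1$, the first part converges to $L_{\rm pair}\psi'$.

In these variables the left factor has Fourier transform $\hat z(P)/k^2+\eta(P,k)$. The function $\eta$ is integrable in $k$ and decays rapidly in $P$, and the boundary condition says that $\Pi\int\eta\,dk=0$. So its contribution against $m_\varepsilon\,\delta(r)z'$ tends to zero. Finally, with $\bar e=k^2+P^2/4$,
$$m_\varepsilon=e^{-2\varepsilon\bar e}\Big[\cosh(2\varepsilon k\cdot P)-\frac{k\cdot P}{\bar e}\sinh(2\varepsilon k\cdot P)\Big].$$
For $\varepsilon P^2\le1$ this differs from $e^{-2\varepsilon k^2}$ by $O(\varepsilon P^2e^{-\varepsilon k^2})$. For all $P$ we have $\int m_\varepsilon k^{-2}dk=O(\varepsilon^{-1/2})$. Hence
$$\int\frac{m_\varepsilon}{k^2}\frac{dk}{(2\pi)^3}=4\varepsilon\kappa_\varepsilon+O(\varepsilon^{1/2}P^2).$$
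Each pair thus contributes $8\varepsilon\kappa_\varepsilon\|z\|^2$. Since $I=N(N-1)\|z\|^2$, this proves (4).

**Smeared fields.** For an auxiliary parameter $t>0$, let $a_\alpha$ now denote $\int p_t(x-y)a_\alpha(y)\,dy$. These are bounded operators with $\{a_\alpha,a_\beta^\dagger\}=\kappa\,\delta_{\alpha\beta}$, where $\kappa=\kappa_t$. A dot denotes $\partial_t$. We write $|G|$ for the Fock norm at fixed $(x,t)$, summed in squares over all free indices, and
$$\|G\|^2=\int_0^\infty dt\int dx\,|G|^2 .$$

Define
$$(C\xi)_\alpha=c^A_{\alpha\gamma}a^\dagger_\gamma\xi^A,\qquad B^A=\bar c^A_{\alpha\beta}a_\beta a_\alpha,\qquad Y^{AA'}=\bar c^A_{\alpha\beta}c^{A'}_{\alpha\gamma}a^\dagger_\gamma a_\beta .$$
The anticommutation relations give
$$B=C^\dagger a,\qquad \dot B=2C^\dagger\dot a,\qquad C^\dagger C=\kappa-Y. \tag{5}$$
We also put
$$Q=\dot a\psi+C\xi,\qquad u_{A\beta}=a_\beta\xi^A,\qquad R=\int_0^\infty dt\int dx\,\langle u,Xu\rangle .$$
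Note that $\langle\xi,Y\xi\rangle=\langle u,Xu\rangle$. The norm $\|u\|$ is finite, because $u$ is exponentially small as $t\to0$ and $|u|^2\le n\kappa|\xi|^2$.

By (5),
$$|Q|^2=|\dot a\psi|^2+\mathrm{Re}\langle\dot B\psi,\xi\rangle+\kappa|\xi|^2-\langle u,Xu\rangle .$$
Integrate over $x$ and over $t>\varepsilon$. The first term gives $\frac12\langle\psi,K_\varepsilon\psi\rangle$. By (1) and the boundary condition, $B_\varepsilon\psi=4\varepsilon\kappa_\varepsilon\xi+o(1)$ in $L^2(dx)$, so the second term gives $-4\varepsilon\kappa_\varepsilon I+o(1)$. The third gives $2\varepsilon\kappa_\varepsilon I$. The divergent terms cancel by (4), and we find:

**T₄.** *For every $N$ and every $\psi\in\mathcal D_N$,*
$$\tfrac12\langle\psi,L\psi\rangle=\|Q\|^2+R .$$

In particular $L$ is symmetric. Positivity identities built from operators cubic in the fields are familiar from the theory of reduced density matrices [15].

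If $X\ge0$, **T₄** already gives $L\ge0$. For half-integer spin this happens in the singlet channel, where $X=1/n$. That case includes the two-species gas studied in [11,12], and we claim no priority for it. For integer spin the singlet is symmetric and is not available to fermions. In the channel that we shall use, $X$ has a negative eigenvalue, and the attractive part of $R$ must be controlled for any number of particles.

## 5. COMPATIBILITY OF LOCAL INTERACTIONS WITH THE WRONG STATISTICS

Assume that $n\lambda\le1/100$, and put
$$\rho^2=1+n\lambda,\qquad q=\|Q\|,\qquad Z^2=R+\lambda\rho^2\|u\|^2\ge0 .$$
Our aim is to bound $\|u\|$ by $q$ and $Z$. We use Hardy's inequality for Hilbert-space-valued functions that vanish as $t\to\infty$:
$$\int_0^\infty t^\gamma|G|^2dt\le\frac4{(\gamma+1)^2}\int_0^\infty t^{\gamma+2}|\dot G|^2dt,\qquad\gamma>-1. \tag{6}$$

**Bounds from the exclusion principle.** The operator $\mathcal N=a^\dagger_\alpha a_\alpha$ satisfies $0\le\mathcal N\le n\kappa$ and commutes with $Y$. By (5) and the definition of $\lambda$, we have $-\lambda\mathcal N\le Y\le\kappa$. Put $b=B/(4t\kappa)$. Since $t^2\int\dot p_t^2\,dx=15\kappa/16$, we obtain the operator bounds
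$$|C|\le\rho\sqrt\kappa,\qquad |t\,b|\le\frac{\rho\sqrt n}{4},\qquad |t\,\dot a|\le\sqrt{\frac{15n\kappa}{16}}. \tag{7}$$
Treating positive and negative eigenvalues separately gives $Y^2\le\kappa(Y+\lambda\rho^2\mathcal N)$ and $X^2\le X+\lambda\rho^2$. Therefore
$$\|\kappa^{-1/2}Y\xi\|\le Z,\qquad\|Xu\|\le Z. \tag{8}$$

**Two particles.** Let
$$D=\xi-b\psi,\qquad d=\|\kappa^{1/2}D\|.$$
Thus $D$ is the error made in replacing the contact amplitude by a smeared pair. Consider $E=B\psi-4t\kappa\xi=-4t\kappa D$, which vanishes in $L^2(dx)$ as $t\to\infty$. Since $\partial_t(4t\kappa)=-2\kappa$, equation (5) gives
$$\dot E=2C^\dagger(Q-C\xi)+2\kappa\xi=2C^\dagger Q+2Y\xi .$$
Inequality (6) with $\gamma=-\frac12$ says exactly that $d\le\|\kappa^{-1/2}\dot E\|$. By (7) and (8),
$$d\le2\rho q+2Z. \tag{9}$$

**Four particles.** Let $v=\|t\kappa^{1/2}\,b\xi\|$, where $b\xi$ has components $b^A\xi^{A'}$. This is finite, since $B=C^\dagger a$ bounds it by a multiple of $\|u\|$. The operators $b$ at different scales commute. Inserting $\xi=b\psi+D$ at the scales $t$ and $16t$, we get
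$$b^A_t\xi^{A'}=b^{A'}_{16t}\xi^A+b^A_tD^{A'}_{16t}-b^{A'}_{16t}D^A_t .$$
We take the norm with weight $t^2\kappa_t\propto t^{1/2}$. After a change of variable, the first term on the right has norm $16^{-3/4}v=v/8$. By (7), the second has norm at most $16^{1/4}\rho\sqrt n\,d/4$, and the third at most $16^{-1}\rho\sqrt n\,d/4$. Hence
$$v\le\tfrac{33}{56}\,\rho\sqrt n\,d. \tag{10}$$
This estimate involves no further amplitudes, and so the chain of inequalities closes at four particles.

**Three particles.** We have
$$\dot u_{A\alpha}=\dot a_\alpha\xi^A=\dot a_\alpha D^A+b^A\dot a_\alpha\psi=\dot a_\alpha D^A+b^AQ_\alpha-b^A(C\xi)_\alpha .$$
The commutator $[b^A,a^\dagger_\gamma]=\bar c^A_{\gamma\beta}a_\beta/(2t)$ and the antisymmetry of $c$ give
$$b^A(C\xi)_\alpha=(C\,b^A\xi)_\alpha-\frac1{2t}(Xu)_{A\alpha}.$$
Therefore
$$t\dot u=t\dot aD+t\,bQ-t\,Cb\xi+\tfrac12Xu .$$
Applying (6) with $\gamma=0$, and then (7), (8) and (10), we find
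$$\|u\|\le2\|t\dot u\|\le2\sqrt n\Big(\sqrt{\tfrac{15}{16}}+\tfrac{33}{56}\rho^2\Big)d+\tfrac12\rho\sqrt n\,q+Z .$$
Since $\rho^2\le1.01$, the coefficient of $\sqrt n\,d$ is less than $3.13$. Using (9) and $n\ge2$,
$$\|u\|\le\sqrt n\,(6.80\,q+6.97\,Z)\le7\sqrt n\,(q+Z).$$
On the other hand, **T₄** reads $\frac12\langle\psi,L\psi\rangle=q^2+Z^2-\lambda\rho^2\|u\|^2$. As $98\,n\lambda\rho^2<0.99$, we have:

**T₅.** *If $X\ge-\lambda$ and $n\lambda\le1/100$, then for every $N$ and every $\psi\in\mathcal D_N$,*
$$\|u\|^2\le98\,n\,(q^2+Z^2),\qquad \langle\psi,L\psi\rangle\ge\tfrac1{50}(q^2+Z^2)\ge0 .$$

We now let $H_N$ be the Friedrichs extension of $L$ on $\mathcal D_N$, and check the axioms for a rotation-invariant $\mathcal P$. Axioms **A₁** and **A₄** are immediate.

For **A₂**, restrict the elements of $\mathcal D_N$ to a fixed position of the centre of mass. Multiplying such a restriction by a test function of the centre of mass gives an element of $\mathcal D_N$. Taking this test function very broad shows that the relative part of $L$ is non-negative on the restrictions. Let $h_N$ be its Friedrichs extension, which is rotation invariant. Then $\mathcal D_N$ lies in the form domain of $P^2/N+h_N$ and contains a form core, so $H_N=P^2/N+h_N$. The domain is also invariant under dilatations, and $H_N$ scales like $T$.

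For **A₃**, let $\Theta$ be a smooth symmetric function of compact support with $0\le\Theta\le\frac12$, and put $\tilde\Theta=(1-\Theta^2)^{1/2}$. Both functions preserve the domain, and pointwise
$$\Theta L\Theta+\tilde\Theta L\tilde\Theta=L+|\nabla\Theta|^2+|\nabla\tilde\Theta|^2 .$$
Since $L\ge0$, multiplication by $\Theta$ is bounded in the form norm. Consequently, the vectors $\psi$ and $\phi$ of **A₃** are form limits of elements of $\mathcal D_M$ and $\mathcal D_N$ confined to disjoint neighbourhoods of the two compact sets. The products of these elements lie in $\mathcal D_{M+N}$, and $L$ acts on them as a sum. Hence $\psi\cdot\phi$ lies in the form domain.

Let $\chi\in\mathcal D_{M+N}$. The product $\langle L\chi,\psi\cdot\phi\rangle$ involves only configurations with $M$ particles in the first set and $N$ in the second. After a cutoff to such configurations, $\chi$ belongs to $\mathcal D_M$ in the first group of variables and to $\mathcal D_N$ in the second, for almost every value of the other group. Fubini's theorem gives
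$$\langle L\chi,\psi\cdot\phi\rangle=\langle\chi,(H\psi)\cdot\phi+\psi\cdot(H\phi)\rangle .$$
This proves **A₃**. Finally, $\mathcal D_2$ contains functions outside $H^2$, so $H\neq T$. Thus:

**T₆.** *Every non-zero rotation-invariant $\mathcal P\subset\Lambda^2\mathbb C^n$ with $X\ge-1/(100\,n)$ defines an interacting, scale-invariant theory of fermions that satisfies **A₁**–**A₄** and has $H\ge0$.*

It remains to find such a channel for integer spin. In a real basis the spin matrices $J^A$ are hermitian and antisymmetric. We take
$$c^A=J^A/\sqrt\tau,\qquad\tau=\tfrac13s(s+1)(2s+1),$$
which spans the pair states of total spin one. Regarded as a matrix in the spin indices,
$$\tau X_{AA'}=J^{A'}J^A=J^AJ^{A'}+(\ell^B)_{AA'}J^B,\qquad(\ell^B)_{AA'}=-i\epsilon_{BAA'} .$$
The first term on the right is a non-negative operator. The second is the coupling $\ell\cdot J$ of spins $1$ and $s$, whose eigenvalues are $s$, $-1$ and $-(s+1)$. So we may take $\lambda=(s+1)/\tau$, which gives $n\lambda=3/s$. Applying **T₆**, we arrive at:

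**T₇.** *For every integer $s\ge300$ there is an interacting, scale-invariant Galilean theory of a single multiplet of spin-$s$ fermions that satisfies **A₁**–**A₄** and has $H\ge0$ for every number of particles.*

## 6. DISCUSSION

The spin-statistics theorem cannot be deduced in three-dimensional Galilean field theory, even if one assumes a single irreducible multiplet, strictly local interactions, non-negative energy and scale invariance. Since **T₇** is a counterexample, this conclusion holds for every method of proof, whether or not it uses hermitian fields. The interaction in the example is as strong as unitarity allows: by (2), the s-wave phase shift in the spin-one channel is $\pi/2$ at all energies.

Part of the connection does survive. By **T₃**, locally interacting particles of half-integer spin must be fermions, and the singlet channel shows that such theories exist. For spins zero and one there is no interacting theory with either statistics.

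The hypotheses of **T₃** cannot simply be dropped. With two copies of an integer-spin multiplet, the channel that is antisymmetric in the copy index and a singlet in spin has $X>0$. Then **T₄** gives a stable theory with the wrong statistics. Spinless bosons can be stabilized by letting the boundary condition of a pair depend on the positions of other particles [16], but this violates **A₃**.

We have not decided the case of fermions with integer spin $2\le s<300$. The number 300 comes from the crude bound $\mathcal N\le n\kappa$ and from triangle inequalities, and we do not expect it to be optimal. Some restriction on $\lambda$ is necessary, because the same channel collapses at $s=1$.

## REFERENCES

1. W. Pauli, *Phys. Rev.* **58**, 716 (1940).
2. J.-M. Lévy-Leblond, *Commun. Math. Phys.* **4**, 157 (1967).
3. A. S. Wightman, *Electron. J. Differ. Equ.* Conf. **04**, 207 (2000).
4. A. Shaji and E. C. G. Sudarshan, arXiv:quant-ph/0306033.
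5. G. D. Puccini and H. Vucetich, arXiv:quant-ph/0407208.
6. B. Lian, arXiv:1208.2744.
7. C. R. Hagen, *Phys. Rev. A* **70**, 012101 (2004); arXiv:quant-ph/0403039.
8. R. Schrader, *Commun. Math. Phys.* **10**, 155 (1968).
9. L. H. Thomas, *Phys. Rev.* **47**, 903 (1935).
10. R. A. Minlos and L. D. Faddeev, *Sov. Phys. JETP* **14**, 1315 (1962).
11. T. Moser and R. Seiringer, *Commun. Math. Phys.* **356**, 329 (2017); and arXiv:1801.07925.
12. *Stability and Thermodynamic Limit of N+M Fermion Systems with Point Interactions*, arXiv:2612.22150.
13. S. Albeverio, F. Gesztesy, R. Høegh-Krohn and H. Holden, *Solvable Models in Quantum Mechanics*, 2nd ed. (American Mathematical Society, 2004).
14. G. F. Dell'Antonio, R. Figari and A. Teta, *Ann. Inst. Henri Poincaré* **60**, 253 (1994).
15. Z. Zhao, B. J. Braams, M. Fukuda, M. L. Overton and J. K. Percus, *J. Chem. Phys.* **120**, 2095 (2004).
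16. D. Ferretti and A. Teta, arXiv:2403.12594.
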